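\documentclass[a4paper,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Forb}{Forb}
\newcommand{\str}[1]{\mathbf{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Forbidden cycles via marked walks]{Forbidden cycles in metrically homogeneous graphs via marked walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hubi\v cka, Kompatscher and Kone\v cn\'y determined the cycles which prevent an edge-labelled graph from being completed to a metric space in one of Cherlin's primitive 3-constrained classes of finite diameter. Their proof combines the correctness of the magic completion algorithm with a long case analysis of its steps.

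We give a short, self-contained proof for all admissible parameters. Each edge receives two possible weights, the forbidden cycles become closed walks of small weight, and the completion is given by a single shortest-walk formula.
\end{abstract}

\maketitle

\section{Introduction}
A countable connected graph is \emph{metrically homogeneous} if every isometry between two finite sets of vertices, taken with the path metric, extends to an automorphism. At the core of Cherlin's catalogue of these graphs~\cite{Che22} are the \emph{primitive 3-constrained} ones. Their finite subspaces are determined by restrictions on triangles, which depend on five numerical parameters.

Suppose that only some of the distances on a finite set are prescribed. When can the rest be chosen so that all the restrictions hold? Hubi\v cka, Kompatscher and Kone\v cn\'y~\cite{HKK} answered this question with an explicit list of forbidden cycles. We give a new proof of their theorem, which uses nothing beyond the numerical conditions on the parameters.

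\subsection{Motivation}
Completion problems of this kind arise in structural Ramsey theory. A finite list of obstacles to completion is the main input for the theorem of Hubi\v cka and Ne\v set\v ril on Ramsey expansions~\cite{HN19}, and for the theorem of Herwig and Lascar on extending partial automorphisms~\cite{HL00}.

For Cherlin's classes, Aranda, Bradley-Williams, Hubi\v cka, Karamanlis, Kompatscher, Kone\v cn\'y and Pawliuk~\cite{ABH} proved that a finite list exists. Their \emph{magic completion algorithm} inserts the missing distances in a carefully ordered sequence of stages, keeping them as close as possible to a \emph{magic distance}~$M$. The proof in~\cite{HKK} starts from the correctness of this algorithm. Seven sections of case analysis then show that the proposed list is closed under the steps of the algorithm and under their inverses. Kone\v cn\'y~\cite{Kon} interprets the algorithm as a shortest path completion over a partially ordered semigroup, in a framework which takes a family of forbidden cycles as part of its input. We know of no other proof of the theorem of~\cite{HKK}.

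Our starting point is that one family on the list is familiar from polyhedral combinatorics. After rescaling, the $C$-cycles defined below are the violations of the \emph{cycle inequalities} of Barahona and Mahjoub~\cite{BM86}, who detect such violations by finding shortest paths in a doubled graph. Barahona~\cite{Bar93} showed that these inequalities describe the projections of the metric polytope. Our marked walks are the walks of that doubled graph.

From~\cite{ABH} we take the magic distance and the idea of staying close to it. From~\cite{HKK} we take the list itself, and the idea of shortening a forbidden cycle along a chord. What is new is the completion formula~\eqref{eq:d} and its direct verification, including the parity constraints which the metric polytope does not have.

\subsection{The primitive 3-constrained metrically homogeneous graphs}
The following two definitions are Cherlin's~\cite{Che22}, restricted as in~\cite{HKK} to the primitive case of finite diameter. Given $C_0$ and $C_1$, put $C=\min(C_0,C_1)$ and $C'=\max(C_0,C_1)$. For an integer $p$, let $C_{[p]}$ be $C_0$ if $p$ is even and $C_1$ if $p$ is odd.

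\begin{definition}[Triangle constraints]
The class $\mathcal A=\mathcal A^\delta_{K_1,K_2,C_0,C_1}$ consists of the finite metric spaces with distances in $\{0,1,\ldots,\delta\}$ in which every triangle, with sides $a\geq b\geq c$ and perimeter $p=a+b+c$, satisfies:
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $p<C_{[p]}$;
\item\label{T2} if $p$ is odd, then $p>2K_1$;
\item\label{T3} if $p$ is odd, then $a+b-c<2K_2$.
\end{enumerate}
\end{definition}
Note that \ref{T3} implies the same inequality for every other ordering of the sides.

\begin{definition}[Admissible parameters]
Integers $(\delta,K_1,K_2,C_0,C_1)$ are \emph{admissible} if $\delta\geq3$, $1\leq K_1\leq K_2\leq\delta$, $2\delta+2\leq C_0,C_1\leq3\delta+2$, $C_0$ is even, $C_1$ is odd, and one of the following holds.
\begin{description}
\item[Case II] $C=2K_1+2K_2+1\leq2\delta+K_1$, $K_1+K_2\geq\delta$ and $K_1+2K_2\leq2\delta-1$. Moreover, either $C'=C+1$ (Case~IIA), or $C'>C+1$, $K_1=K_2$ and $3K_2=2\delta-1$ (Case~IIB).
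\item[Case III] $C>2\delta+K_1$, $K_1+2K_2\geq2\delta-1$ and $3K_2\geq2\delta$. Moreover, $K_1+2K_2=2\delta-1$ implies $C\geq2\delta+K_1+2$, and $C'>C+1$ implies $C\geq2\delta+K_2$.
\end{description}
\end{definition}
Cherlin proved that $\mathcal A$ is an amalgamation class for these parameters; we shall not need this. Admissible parameters are fixed from now on.

\subsection{Our results}
A \emph{$\delta$-edge-labelled graph} $\str G=(V,E,\ell)$ is a finite graph with \emph{lengths} $\ell\colon E\to\{1,\ldots,\delta\}$. A \emph{completion} of $\str G$ is a space $(V,d)\in\mathcal A$ in which $d$ extends $\ell$, and $\mathcal G^\delta_{K_1,K_2,C_0,C_1}$ is the class of graphs which have one. Homomorphisms send edges to edges of the same length. The class $\Forb(\mathcal F)$ consists of the $\delta$-edge-labelled graphs which receive no homomorphism from a member of $\mathcal F$.

\begin{definition}[Forbidden cycles~\cite{HKK}]\label{def:cycles}
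Consider a $\delta$-edge-labelled cycle with \emph{perimeter} $p=\sum_e\ell(e)$. For a set $D$ of its edges, put
$$\sigma=\sum_{e\in D}\ell(e)-\sum_{e\notin D}\ell(e).$$
The cycle belongs to one of the following families if the corresponding condition holds for some $D$ and some $n\geq0$.
\begin{description}
\item[Non-metric cycles] $|D|=1$ and $\sigma>0$.
\item[$C$-cycles] $|D|=2n+1$ and $\sigma>n(C-1)$.
\item[$C_i$-cycles, $i\in\{0,1\}$] $p\equiv i\pmod 2$, $n\leq1$, $|D|=2n+1$ and $\sigma>n(C_i-1)$.
\item[$K_1$-cycles] The cycle is not non-metric, $p$ is odd and $p<2K_1$.
\item[$K_2$-cycles] $p$ is odd, $|D|=2n+2$ and $\sigma>2K_2+n(C-1)$.
\end{description}
\end{definition}

\begin{theorem}[Hubi\v cka, Kompatscher and Kone\v cn\'y~\cite{HKK}]\label{thm:main}
For all admissible parameters, $\mathcal G^\delta_{K_1,K_2,C_0,C_1}=\Forb(\mathcal F)$. Here $\mathcal F$ consists of the non-metric cycles, the $K_1$-cycles, the $K_2$-cycles, and
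\begin{enumerate}
\item the $C$-cycles, if $C'=C+1$;
\item the $C_0$- and $C_1$-cycles, if $C'>C+1$ and either $\delta>5$ or we are in Case~III;
\item the $C_0$- and $C_1$-cycles and the cycle $(5,5,5,5,5)$, if $\delta=5$ and we are in Case~IIB.
\end{enumerate}
\end{theorem}
The three alternatives are exhaustive, because $3K_2=2\delta-1$ and $\delta\geq3$ force $\delta\geq5$.

\section{Marked walks}
Throughout the proof we use the constants
$$\Delta=\frac{C-1}{2},\qquad \eps=2\Delta-2\delta,\qquad M=\min\left(K_2,\left\lfloor\frac{\delta+\eps}{2}\right\rfloor\right).$$
The numbers $\eps$ and $M$ are positive integers, while $\Delta$ may be a half-integer. We first collect the consequences of admissibility.

\begin{lemma}\label{lem:par}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $K_1\leq M\leq K_2$ and $\delta\leq 2M\leq2\Delta-\delta$.
\item In Case~II, $C=C_1$ and $\Delta=K_1+K_2$. Hence $2\Delta-2K_2=2K_1\leq\Delta$.
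\item In Case~III, $K_1\leq\eps$ and $2\delta-2K_2\leq\min(\eps,M)$. Hence $2\Delta-2K_2\leq2\eps$.
\item If $C'>C+1$, then $2\eps\geq2K_2-2\geq\delta-1$. In Case~IIB, $\eps=K_2-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (b) is immediate. In Case~III we have $\eps\geq K_1\geq2\delta-2K_2-1$, and these are not both equalities. Together with $3K_2\geq2\delta$ and $K_2\leq\delta$ this gives
$$M\geq\min(K_2,\eps)\geq\max(K_1,2\delta-2K_2),$$
which proves (c).

In both cases $2K_2\geq\delta$, and $\eps\geq1$, so $2M\geq\delta$. In Case~II we get $\delta+\eps=2\Delta-\delta\geq2K_1$, so $M\geq K_1$ there as well. The upper bounds in (a) hold by the definition of $M$.

Finally, let $C'>C+1$. In Case~IIB we have $C=4K_2+1=2\delta+K_2$, so $\eps=K_2-1$. In Case~III we have $\eps\geq K_2-1$ by assumption. In both, $3K_2\geq2\delta-1>3\delta/2$, so $2K_2\geq\delta+1$.
\end{proof}

\begin{definition}[Marked walks]
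From now on, each step of a \emph{walk} in an edge-labelled graph is declared to be either \emph{plain} or \emph{marked}. A step of length $x$ has \emph{weight} $x$ if it is plain and $\Delta-x$ if it is marked.

For a walk $W$, let $m(W)$ be its number of marked steps, $p(W)$ its \emph{perimeter} (the sum of the lengths) and $w(W)$ its \emph{weight} (the sum of the weights). The walk is \emph{positive} if $m(W)$ is even and \emph{negative} if $m(W)$ is odd.
\end{definition}

We write $PQ$ for the concatenation of two walks, reversing them where necessary. Put $\sigma(W)=m(W)\Delta-w(W)$. This is the integer $\sigma$ of Definition~\ref{def:cycles}, with the marked steps as $D$. Since a marked step weighs at least $\Delta-\delta=\eps/2$, we have
\begin{equation}\label{eq:basic}
w(W)\geq m(W)\,\eps/2\qquad\text{and}\qquad\sigma(W)\equiv p(W)\pmod2.
\end{equation}

\begin{definition}[Bad walks]
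Let $W$ be a closed walk, and abbreviate $m(W)$, $p(W)$, $w(W)$, $\sigma(W)$ to $m$, $p$, $w$, $\sigma$. We call $W$ \emph{exceptional} if $m=3$ and $C\leq\sigma<C_{[\sigma]}$. We call $W$ \emph{bad} if one of the following holds:
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $m=0$, $p$ is odd and $w<2K_1$;
\item\label{B2} $m\geq2$ is even, $p$ is odd and $w<2\Delta-2K_2$;
\item\label{B3} $m$ is odd, $w<\Delta$ and $W$ is not exceptional.
\end{enumerate}
\end{definition}

For an exceptional walk, $\sigma$ has the parity of $C'$, so $C+1\leq\sigma<C'$. Thus exceptional walks exist only if $C'>C+1$, and they have weight at most $\Delta-2$. Note also that a closed walk with three marks is bad precisely when $\sigma\geq C_{[\sigma]}$.

\begin{lemma}\label{lem:exc}
Let $PQ$ be an exceptional walk, with $Q$ negative. Then $m(Q)=1$ if $w(Q)<\Delta-M$, and $m(Q)=3$ otherwise.
\end{lemma}
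\begin{proof}
We use Lemma~\ref{lem:par}(a) and~(d). If $m(Q)=1$, then $w(P)\geq\eps$, so
$$w(Q)\leq\Delta-2-\eps<\Delta-K_2\leq\Delta-M.$$
If $m(Q)=3$, then $w(Q)\geq3\eps/2=\Delta-\delta+\eps\geq\Delta-M$, because $\eps\geq\lfloor\delta/2\rfloor$ and $M\geq\lceil\delta/2\rceil$.
\end{proof}

\begin{lemma}\label{lem:many}
Suppose that $C'>C+1$ and that $W$ is a bad walk with $m(W)\geq4$. Then we are in Case~IIB, $p(W)$ is odd and $w(W)<\Delta$. If $W$ is negative, then $\delta=5$ and $W$ consists of five steps of length~$5$.
\end{lemma}
\begin{proof}
If $W$ is positive, then $2\eps\leq w(W)<2\Delta-2K_2$. Lemma~\ref{lem:par}(c) excludes Case~III, and Lemma~\ref{lem:par}(b) gives $w(W)<\Delta$.

If $W$ is negative, then $5\eps/2\leq w(W)<\Delta=\delta+\eps/2$, so $2\eps<\delta$. Lemma~\ref{lem:par}(d) now forces $2\eps=2K_2-2=\delta-1$. Then $2\delta-2K_2=2\eps>\eps$, which again excludes Case~III. So $3K_2=2\delta-1$, and therefore $\delta=5$, $\eps=2$ and $\Delta=6$. As every step weighs at least $1$ and $w(W)\leq5$, the walk consists of five marked steps of weight $1$, that is, of length~$5$.
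\end{proof}

\begin{lemma}\label{lem:translate}
Let $\mathcal F$ be as in Theorem~\ref{thm:main}. A $\delta$-edge-labelled graph belongs to $\Forb(\mathcal F)$ if and only if it has no bad walk.
\end{lemma}
\begin{proof}
A closed walk with two steps has even perimeter, and has weight $\Delta$ if it is negative, so it is not bad. Longer closed walks correspond to homomorphisms from cycles with a chosen set $D$ of marked edges.

Substitute $w=m\Delta-\sigma$. Then \ref{B2} becomes the definition of a $K_2$-cycle, and ``$m$ is odd and $w<\Delta$'' becomes the definition of a $C$-cycle. For $m=1$ the latter gives the non-metric cycles. Condition \ref{B1} gives the $K_1$-cycles, together with some non-metric cycles. If $C'=C+1$, no walk is exceptional and we are done.

If $C'>C+1$, then \ref{B3} with $m=3$ gives the $C_0$- and $C_1$-cycles with $n=1$; those with $n=0$ are the non-metric cycles. By Lemma~\ref{lem:many}, \ref{B3} with $m\geq5$ can only give $(5,5,5,5,5)$, in Case~IIB with $\delta=5$. For those parameters this cycle, fully marked, has weight $5<6=\Delta$ and is indeed bad.
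\end{proof}

\section{Proof strategy}
By Lemma~\ref{lem:translate}, Theorem~\ref{thm:main} follows from the next two statements, since a bad walk in a graph remains a bad walk in any completion.

\begin{proposition}\label{prop:complete}
Every $\delta$-edge-labelled graph without bad walks has a completion.
\end{proposition}

\begin{proposition}\label{prop:sound}
No member of $\mathcal A$, viewed as a complete edge-labelled graph, has a bad walk.
\end{proposition}

For the first, we regard a positive walk $P$ as proposing the upper bound $w(P)$ for the distance between its ends, and a negative walk $Q$ as proposing the lower bound $\Delta-w(Q)$. We assign the distance $M$ unless one of these bounds pushes it away. Every other distance is then witnessed by a walk, and the witnesses for the sides of a forbidden triangle concatenate to a bad walk. For the second, we replace two consecutive steps of a shortest bad walk by one.

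\section{Graphs without bad walks}
In this section we prove Proposition~\ref{prop:complete}. Let $\str G=(V,E,\ell)$ have no bad walk. For distinct $u,v\in V$, let $\alpha(u,v)$ be the least weight of a positive walk from $u$ to $v$, and $\beta(u,v)$ the least weight of a negative one, where $\min\emptyset=\infty$. Put $d(u,u)=0$ and
\begin{equation}\label{eq:d}
d(u,v)=\begin{cases}
\Delta-\beta(u,v)&\text{if }\Delta-\beta(u,v)>M,\\
\min(\alpha(u,v),M)&\text{otherwise.}
\end{cases}
\end{equation}
When finite, $\alpha(u,v)$ is a positive integer and $\Delta-\beta(u,v)$ is an integer not exceeding $\delta$. So $d$ is symmetric, with values in $\{1,\ldots,\delta\}$ on pairs of distinct vertices.

Every such pair with $d(u,v)\neq M$ is joined by a \emph{witness}: a positive walk of weight $d(u,v)$ if $d(u,v)<M$, and a negative walk of weight $\Delta-d(u,v)$ if $d(u,v)>M$. The next lemma says that $d$ respects the bounds proposed by walks, except in two rigid situations.

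\begin{lemma}\label{lem:bounds}
Let $P$ be a walk between distinct vertices $u$ and $v$.
\begin{enumerate}[label=(\alph*)]
\item If $P$ is positive and $w(P)<d(u,v)$, then $d(u,v)>M$ and $m(P)=2$.
\item If $P$ is negative and $w(P)<\Delta-d(u,v)$, then $d(u,v)<M$ and $m(P)=3$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:d}, $d(u,v)\leq M$ implies $\alpha(u,v)\geq d(u,v)$, and $d(u,v)\geq M$ implies $\beta(u,v)\geq\Delta-d(u,v)$. This gives the first conclusion in each part.

In both parts, therefore, the pair has a witness $Q$, and $PQ$ is a negative closed walk of weight less than $\Delta$. It is not bad, so it is exceptional, and Lemma~\ref{lem:exc} applies. In (a) we have $w(Q)<\Delta-M$, so $m(Q)=1$ and $m(P)=2$. In (b) we have $w(P)\geq\beta(u,v)\geq\Delta-M$, so $m(P)=3$.
\end{proof}

Apply Lemma~\ref{lem:bounds} to a single step along an edge $uv$. Taking it plain gives $\ell(uv)\geq d(u,v)$, and taking it marked gives $\ell(uv)\leq d(u,v)$. Hence $d$ extends $\ell$.

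It remains to check the triangles. Fix three distinct vertices whose $d$-distances are $a\geq b\geq c$, and put $p=a+b+c$. Let $W_a$, $W_b$, $W_c$ be witnesses for the three sides, whenever they exist.

\begin{lemma}
The triangle inequality $a\leq b+c$ holds.
\end{lemma}
\begin{proof}
Suppose that $a>b+c$, so that $c<\delta/2\leq M$. If $b\geq M$, then $a>M$, and the negative walk $W_aW_c$ joins the ends of the side $b$ with weight $\Delta-a+c<\Delta-b$. This contradicts Lemma~\ref{lem:bounds}(b). So $b<M$.

The positive walk $W_bW_c$ has weight less than $a$, so Lemma~\ref{lem:bounds}(a) gives $a>M$ and $m(W_b)+m(W_c)=2$. Lemma~\ref{lem:bounds}(b), applied to $W_aW_b$ and to $W_aW_c$, gives
$$m(W_a)+m(W_b)=3=m(W_a)+m(W_c).$$
Thus $m(W_b)=m(W_c)=1$, although both walks are positive.
\end{proof}

\begin{lemma}
The triangle satisfies \ref{T1}, \ref{T2} and \ref{T3}.
\end{lemma}
\begin{proof}
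We show that if one of them fails, then all three witnesses exist and the closed walk $W=W_aW_bW_c$ is bad.

\smallskip
\ref{T1}. Suppose that $p\geq C_{[p]}$, so $p>2\Delta$. Since $\delta+2M\leq2\Delta$, we have $a\geq b>M$. The positive walk $W_aW_b$ has weight $2\Delta-a-b<c$, so $c>M$ by Lemma~\ref{lem:bounds}(a). Hence $W$ is negative and $w(W)=3\Delta-p<\Delta$. It is not exceptional, because $m(W)=3$ would give $\sigma(W)=p\geq C_{[p]}$. So it satisfies \ref{B3}.

\smallskip
\ref{T2}. Suppose that $p$ is odd and $p<2K_1$. By the triangle inequality, $a\leq p/2<K_1\leq M$. So all three witnesses are positive, and $w(W)=p$.

In Case~III each witness has weight less than $K_1\leq\eps$, so it has no marks, and $W$ satisfies \ref{B1}. In Case~II, $\Delta$ is an integer and $m(W)$ is even, so $p(W)$ is odd by~\eqref{eq:basic}. As $2K_1=2\Delta-2K_2$, the walk satisfies \ref{B1} or \ref{B2}.

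\smallskip
\ref{T3}. Suppose that $p$ is odd and $a+b-c>2K_2$. Since $a-c\leq b$, we have $a\geq b>K_2\geq M$. Moreover, $c<M$. Indeed, in Case~II, \ref{T1} gives $2K_2+2c<p\leq2K_1+2K_2$, so $c<K_1\leq M$; and in Case~III, $c<2\delta-2K_2\leq M$.

Hence $m(W)\geq2$ is even, and
$$w(W)=2\Delta-(a+b-c)<2\Delta-2K_2,\qquad\sigma(W)=(m(W)-2)\Delta+(a+b-c).$$
The term $(m(W)-2)\Delta$ is an even integer: in Case~II because $\Delta$ is an integer, and in Case~III because $w(W)<2\eps$ forces $m(W)=2$. So $p(W)$ is odd, and $W$ satisfies \ref{B2}.
\end{proof}

Thus $(V,d)$ is a completion of $\str G$, which proves Proposition~\ref{prop:complete}.

\section{Walks in complete spaces}
In this section we prove Proposition~\ref{prop:sound}. Fix a member of $\mathcal A$. It is convenient to prove slightly more, and to allow steps of length $0$ which stay at a vertex. The definitions and~\eqref{eq:basic} are unaffected. Lemma~\ref{lem:many} holds with the same proof once plain steps of length $0$ are deleted, and this deletion changes none of $m$, $p$, $w$. Degenerate triangles have sides $a,a,0$ and satisfy \ref{T1}--\ref{T3}.

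A bad walk with three steps and with $0$, $1$, $2$ or $3$ marks would violate \ref{T2}, the triangle inequality, \ref{T3} or \ref{T1}, respectively. Shorter walks can be padded to three steps with plain steps of length $0$. So if there is a bad walk, then a bad walk $W$ with the fewest steps has at least four steps.

After a cyclic shift, write $W=RS$, where $R$ consists of two steps. If $W$ has both plain and marked steps, choose $R$ to contain one of each. Otherwise choose $R$ of the least possible weight. Let $y$ be the distance between the ends of $R$. Let $e$ be the step joining them which has the same sign as $R$, and let $\bar e$ be the one with the opposite sign. Then $w(e)+w(\bar e)=\Delta$. The closed walks
$$Re,\qquad R\bar e,\qquad Se,\qquad S\bar e$$
have fewer steps than $W$, so none of them is bad. We reach a contradiction in each of three cases.

\medskip
\emph{1. Either $C'=C+1$ or $m(W)\leq2$.}
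None of the four walks is exceptional; when $m(W)\leq2$, this is because each has at most two marks. The walk $R\bar e$ is negative, so $w(R\bar e)\geq\Delta$, that is, $w(e)\leq w(R)$. Hence $w(Se)\leq w(W)$. If $W$ is negative, then so is $Se$, and $Se$ is bad.

If $W$ is positive, then $S\bar e$ is negative, and in the same way $w(e)\leq w(S)$. So $Re$ and $Se$ are both positive and have weight at most $w(W)$. By the choice of $R$, each of them has a mark if and only if $W$ has one. Their perimeters add up to the odd number $p(W)+2y$, so one of them has odd perimeter and is bad.

\medskip
\emph{2. $C'>C+1$, $m(W)\geq3$ and $W$ has a plain step.}
We have $w(W)<\Delta$, by \ref{B3} or by Lemma~\ref{lem:many}. Let the marked step of $R$ have length $a$ and the plain one length $x$. As $S$ has at least two marks,
$$\Delta-a+x+\eps\leq w(W)<\Delta.$$
The triangle inequality and Lemma~\ref{lem:par}(d) give $y\geq a-x\geq\eps+1\geq K_2$. Thus $a+y-x\geq2K_2$, and $a+x+y$ is even by \ref{T3}.

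Also, $w(e)=\Delta-y\leq w(R)$. So $Se$ has the same number of marks as $W$, the same parity of perimeter, and no greater weight. Therefore it is bad.

\medskip
\emph{3. $C'>C+1$ and all steps of $W$ are marked.}
By Lemma~\ref{lem:many}, we are in Case~IIB, $p(W)$ is odd and $w(W)<\Delta$. Put $K=K_1=K_2$. Then $\Delta=2K$, $\eps=K-1$ and $2\delta=3K+1$; in particular, $K$ is odd. The three weight bounds in \ref{B1}--\ref{B3} all equal $2K$, and exceptional walks have even perimeter because $C'=C_0$. So every closed walk of odd perimeter and weight less than $2K$ is bad.

By the choice of $R$, we have $K-1=\eps\leq w(R)\leq w(W)/2<K$. Hence $w(R)=K-1$ and both steps of $R$ have length $\delta$. If $y$ were odd, then \ref{T1} and \ref{T3} for the triangle $\delta,\delta,y$ would give $y<K$ and $y>K+1$. So $y$ is even, and in particular $y\neq K$.

It follows that one of the weights $w(e)=y$ and $w(\bar e)=2K-y$ is at most $K-1=w(R)$. The corresponding walk, $Se$ or $S\bar e$, has odd perimeter and weight less than $2K$, so it is bad.

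\medskip
This proves Proposition~\ref{prop:sound}, and with it Theorem~\ref{thm:main}.\qed

\section{The doubled graph}
We end by describing the proof in terms of the doubled graph of~\cite{BM86}. Replace each vertex $v$ of $\str G$ by two vertices $v^+$ and $v^-$. Replace each edge $uv$ of length $x$ by edges $u^+v^+$, $u^-v^-$ of length $x$ and edges $u^+v^-$, $u^-v^+$ of length $\Delta-x$. Then $\alpha(u,v)$ and $\beta(u,v)$ are the path distances from $u^+$ to $v^+$ and to $v^-$. So the completion~\eqref{eq:d} is found by one all-pairs shortest path computation, and it is invariant under all automorphisms of $\str G$.

In Case~IIA, Theorem~\ref{thm:main} takes a particularly simple form. A graph has a completion if and only if, in its doubled graph, every $v^+$ is at distance at least $K_1+K_2$ from $v^-$, and every closed walk of odd length is longer than $2K_1$. For these parameters the $K_1$-cycles and the $K_2$-cycles thus express one and the same bound on odd girth.

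\end{document}
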